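\documentclass[a4paper,10pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PRED}{\mathrm{PRED}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\tr}[1]{\lceil #1\rceil}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\rd}{\mathrel{\triangleright}}
\newcommand{\rul}[3]{#1\;\,\dfrac{#2}{#3}}

\title{Higher-order illative combinatory logic\\
is conservative over higher-order logic}
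\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the direct translation of higher-order predicate logic
into Czajka's illative system~$\I_\omega$ is complete, both
intuitionistically and classically, and remains so when dependent
function types are added. The same construction embeds full
second-order predicate logic faithfully into the system~$\I_0$ of
Barendregt, Bunder and Dekkers, which answers their question.
Completeness is lost if \emph{ex falso} is allowed for arbitrary terms.
For classical extensional logic it survives this rule, and indeed all
rules valid in two-valued illative models.
\end{abstract}

\section{Introduction}

An illative system adds logical constants to the untyped
lambda-calculus. It has no grammar of formulas or types: that a term is
a proposition, or belongs to a type, is a statement to be derived like
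any other. Ordinary logic can be translated into such a system, but a
derivation of a translated formula may pass through self-applications,
fixed points and terms without a normal form. One would like to know
that these detours yield no contradiction and, better, that they yield
no new theorem at all. The latter property is called completeness of the
translation, or conservativity.

For first-order intuitionistic logic completeness was established by
Barendregt, Bunder and Dekkers~\cite{BBD,DBBa,DBBb}. They asked whether
it extends to second-order predicate logic and the system~$\I_0$, in
which one may quantify over propositions. Czajka~\cite{Cz} proved it for
the fragment~$\mathrm{PRED2}_0$, which has propositional but no predicate
quantifiers. He also proved the consistency of a higher-order
system~$\I_\omega$ and of its classical version~$\I_\omega^c$. The last
section of~\cite{Cz} leaves open the full second-order problem, the
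conservativity of~$\I_\omega^c$ over logics stronger than first-order
logic, and the conservativity of~$\I_\omega$ even over first-order logic.

Consistency was later proved for much stronger classical systems, with
subtypes, inductive types and dependent types~\cite{CzP,CzT}. For the
system~$\I_s$ of~\cite{CzP} conservativity was proved over first-order
logic and conjectured over higher-order logic. To our knowledge, none of
this work gives completeness with respect to derivability in second- or
higher-order logic. The obstacles are identified in~\cite{Cz}: the
higher-order construction needs a full model as its input, and it
produces a Kripke model with only one state.

In this paper we settle the three problems just quoted from~\cite{Cz}.
For the translation~$\tr{-}$ and the typing context~$\Gamma$ of that
paper, extended to all types, we prove
\[
\Delta\vdash_{\PRED\omega}\varphi
\quad\text{iff}\quad
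\tr{\Delta},\Gamma(\Delta,\varphi)\vdash_{\I_\omega}\tr{\varphi},
\]
where $\PRED\omega$ is intuitionistic higher-order logic. The same holds
for the classical systems, and with dependent function types added on
the illative side. It also holds for full second-order logic
and~$\I_0$, when $\Gamma$ declares the predicate types to be ranges of
quantification. Without these declarations the translation is not even
sound. All of this is contained in Theorem~\ref{thm:main}, which implies
both main theorems of~\cite{Cz}.

We then examine how far the illative rules may be strengthened. If an
arbitrary term may be inferred from falsity, completeness fails
(Theorem~\ref{thm:counter}). It follows that one-state models cannot
suffice for the main theorem. In the presence of extensionality,
however, they do suffice: everything that holds in all of them is
conservative over classical higher-order logic
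(Theorem~\ref{thm:ext}).

Our main tool is a relation $t\rd_\sigma q$ which reads an untyped
term~$t$ back as a typed term~$q$. An untyped term is declared true if it
can be read as a provable formula. Readability is defined by finite
derivations and does not refer to truth, so neither transfinite induction
nor full models are needed. Analysing derivable terms by their form up to
conversion goes back to~\cite{BBD}. Illative Kripke models and the
auxiliary types $\omega$ and~$\varepsilon$ are taken from~\cite{Cz}. Our
substitution lemmas use the induction known as hereditary
substitution~\cite{WCPW}, and a related induction occurs in~\cite{Cz}.
For the extensional theorem we adapt Czajka's stagewise evaluation and
replace fullness by saturation. The use of saturation to close an
inductive definition at the first limit stage is known from theories of
truth~\cite{Can}; see also~\cite{ELW}.

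\section{Preliminaries}

In this section we recall higher-order logic and introduce a family of
its fragments. Throughout the paper, $=$ between terms is
$\beta\eta$-conversion, $\equiv$ is identity up to renaming of bound
variables, and $t[x/s]$ is capture-avoiding substitution.

\begin{definition}
Fix a finite set~$\B$ of base types. The \emph{types} are given by
$\Tc::=o\mid\B\mid\Tc\to\Tc$. The letter~$b$ denotes a base type,
and~$a$ an \emph{atomic} type, i.e., a base type or~$o$. Each type has a
countably infinite set of variables and a countable set of constants.
\emph{Typed terms} are formed by simply typed application and
abstraction, and by the operations $\varphi\supset\psi$ and
$\forall x.\varphi$ on \emph{formulas}, i.e., terms of type~$o$. We put
$\bot\equiv\forall p.p$, $\neg\varphi\equiv\varphi\supset\bot$ and
$\top\equiv\neg\bot$.

The system $\PRED\omega$ has the axiom $\Delta,\varphi\vdash\varphi$ and
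the rules
\begin{gather*}
\rul{\supset_i:}{\Delta,\varphi\vdash\psi}{\Delta\vdash\varphi\supset\psi}
\qquad
\rul{\supset_e:}{\Delta\vdash\varphi\supset\psi\quad\Delta\vdash\varphi}{\Delta\vdash\psi}
\qquad
\rul{\mathrm{conv}:}{\Delta\vdash\varphi\quad\varphi=\psi}{\Delta\vdash\psi}
\\[1ex]
\rul{\forall_i:}{\Delta\vdash\varphi}{\Delta\vdash\forall x.\varphi}\ \ x\notin FV(\Delta)
\qquad
\rul{\forall_e:}{\Delta\vdash\forall x.\varphi}{\Delta\vdash\varphi[x/q]}
\end{gather*}
where $q$ has the type of~$x$. The system $\PRED\omega^c$ has in addition
the axioms $\Delta\vdash\neg\neg\varphi\supset\varphi$.
\end{definition}

In all systems, derivability from an infinite set means derivability from
a finite subset. Sets of formulas denoted by~$\Delta$ are assumed to have
only finitely many free variables.

\begin{definition}
A \emph{range} is a set $Q\subseteq\Tc$ which contains the atomic types,
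and contains $\sigma$ and~$\tau$ whenever it contains $\sigma\to\tau$.
Let $Q^*\supseteq Q$ be the set of types
$\sigma_1\to\dots\to\sigma_k\to a$ with $k\ge0$ and all $\sigma_i\in Q$.
The systems $\PRED_Q$ and $\PRED_Q^c$ are the restrictions of
$\PRED\omega$ and $\PRED\omega^c$ to terms whose bound variables have
types in~$Q$, and whose free variables and constants have types in~$Q^*$.
Every such term has a type in~$Q^*$.
\end{definition}

\begin{remark}\label{rem:ranges}
For $Q=\Tc$ we get $\PRED\omega$. Let $Q_0$ be the set of atomic types,
and let $Q_2$ contain in addition all types $b_1\to\dots\to b_k\to o$.
An ordinary second-order sequent is derivable in $\PRED_{Q_2}$ iff it is
derivable in second-order predicate logic with full comprehension.

For the nontrivial direction, take a derivation in $\PRED_{Q_2}$. A
variable or constant with an argument type outside~$\B$ is not an
eigenvariable and does not occur in the end sequent. Replace each of them
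by a term $\lambda\vec x.y$, with $y$ a new variable of atomic type. Then
replace all formulas by their $\eta$-long $\beta$-normal forms. These are
ordinary second-order formulas. The rule conv becomes a repetition, and
$\forall_e$ at a predicate type becomes substitution of an abstract
$\lambda\vec x.\psi$ for a predicate variable. The same argument applies
classically, and it identifies $\PRED_{Q_0}$ with the
system~$\mathrm{PRED2}_0$ of~\cite{Cz} on the sequents of the latter.
\end{remark}

The remainder of this section is used only in Section~\ref{sec:two}.

\begin{definition}
Write $q\doteq r$ for Leibniz equality $\forall p.\,pq\supset pr$. The
set~$\Ext$ consists of the following sentences, the second at all
function types:
\[
\forall p\,p'.\,(p\supset p')\supset(p'\supset p)\supset p\doteq p',
\qquad
\forall f\,g.\,(\forall x.\,fx\doteq gx)\supset f\doteq g.
\]
A \emph{Henkin model} consists of nonempty sets~$D_\tau$ and an
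interpretation of the constants, such that $D_o=\{0,1\}$, each
$D_{\sigma\to\tau}$ is a set of functions from $D_\sigma$ to~$D_\tau$,
the usual clauses give every term~$q$ of type~$\tau$ a value
$\val{q}^u\in D_\tau$ under every valuation~$u$, and $\doteq$ denotes
identity. We write $u\models\varphi$ if $\val{\varphi}^u=1$.

The model is \emph{saturated} if the following holds for every
valuation~$u$, variable~$x$ of type~$\tau$ and sequence of formulas
$\theta_0,\theta_1,\dots$: if for each $e\in D_\tau$ there is~$n$ with
$u[x/e]\models\theta_n$, then $n$ can be bounded independently of~$e$.
\end{definition}

\begin{lemma}\label{lem:henkin}
If $\Delta,\Ext\nvdash_{\PRED\omega^c}\varphi$, then some valuation in a
saturated Henkin model satisfies $\Delta$ and~$\Ext$ but not~$\varphi$.
\end{lemma}

\begin{proof}
Without saturation this is Henkin's completeness theorem~\cite{Hen}; for
the version without descriptions see~\cite{BBK}. Replace each domain by
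its ultrapower modulo a fixed nonprincipal ultrafilter on~$\mathbb N$,
with application defined coordinatewise. By \L o\'s's theorem the result
is isomorphic to a Henkin model, in which terms are evaluated
coordinatewise. Such an ultrapower is
$\aleph_1$-saturated~\cite[Theorem~6.1.1]{CK}. Applied to the
formulas~$\neg\theta_n$, this is the required condition.
\end{proof}

\section{Illative systems}

In this section we recall the illative systems of~\cite{Cz} and their
semantics, adding one rule for dependent function types.

\begin{definition}
\emph{Untyped terms} are the lambda-terms over the constants $\Xi$, $L$,
$A_b$ for $b\in\B$, and the constants of the typed language under
consideration, which we call \emph{nonlogical}. We use the abbreviations
\begin{gather*}
I\equiv\lambda x.x,\qquad K\equiv\lambda xy.x,\qquad
H\equiv\lambda x.L(Kx),\qquad
s\supset t\equiv\Xi(Ks)(Kt),\qquad \bot\equiv\Xi HI,\\
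F\equiv\lambda xyf.\Xi x(\lambda z.y(fz)),\qquad
G\equiv\lambda xyf.\Xi x(\lambda z.yz(fz)),
\end{gather*}
as well as $\neg t\equiv t\supset\bot$, $A_o\equiv H$ and
$A_{\sigma\to\tau}\equiv FA_\sigma A_\tau$. Informally, $\Xi XY$ says that
every $X$ is a~$Y$, $LX$ that $X$ is a type, and $Ht$ that $t$ is a
proposition.

The system~$\I_0$ has the axioms $\Gamma,t\vdash t$ and
$\Gamma\vdash LA_a$ for atomic~$a$, and the rules
\begin{gather*}
\rul{\mathrm{Eq}:}{\Gamma\vdash s\quad s=t}{\Gamma\vdash t}
\qquad
\rul{H_i:}{\Gamma\vdash t}{\Gamma\vdash Ht}
\qquad
\rul{\Xi_e:}{\Gamma\vdash\Xi XY\quad\Gamma\vdash XZ}{\Gamma\vdash YZ}
\\[1ex]
\rul{\Xi_i:}{\Gamma,Xx\vdash Yx\quad\Gamma\vdash LX}{\Gamma\vdash\Xi XY}
\qquad
\rul{\Xi_H:}{\Gamma,Xx\vdash H(Yx)\quad\Gamma\vdash LX}{\Gamma\vdash H(\Xi XY)}
\end{gather*}
The systems $\I_\omega$ and~$\I_\Pi$ extend~$\I_0$ by, respectively,
\[
\rul{F_L:}{\Gamma,Xx\vdash LY\quad\Gamma\vdash LX}{\Gamma\vdash L(FXY)}
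\qquad\text{and}\qquad
\rul{G_L:}{\Gamma,Xx\vdash L(Yx)\quad\Gamma\vdash LX}{\Gamma\vdash L(GXY)}
\]
In all these rules $x\notin FV(\Gamma,X,Y)$. Since $FXY=GX(KY)$, the
system~$\I_\Pi$ contains~$\I_\omega$. The classical version~$\I^c$ of a
system~$\I$ has the further axiom $\Gamma\vdash\mathrm{DN}$, where
$\mathrm{DN}\equiv\Xi H(\lambda x.\neg\neg x\supset x)$.
\end{definition}

The usual inductions on derivations show that these systems are closed
under substitution, weakening and cut.

An untyped term is \emph{vacuous} if it is convertible to a term~$KP$.

\begin{lemma}\label{lem:conv}
\begin{enumerate}
\item If $ht_1\dots t_k=h't_1'\dots t_m'$, where $h,h'$ are variables or
  constants, then $h\equiv h'$, $k=m$ and $t_i=t_i'$ for all~$i$.
\item If $KP=KP'$ then $P=P'$. If $GXY=GX'Y'$ or $FXY=FX'Y'$, then $X=X'$
  and $Y=Y'$.
\item The terms~$A_a$ are pairwise inconvertible. None of them is vacuous
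  or convertible to a term~$GXY$.
\item $GX(\lambda x.KP)=K(\Xi X(\lambda x.P))$ and
  $FX(KP)=K(\Xi X(KP))$. If $FXY$ is vacuous, so is~$Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(1) follows from the Church--Rosser theorem. Let $y,z$ be fresh. We
have $KPy=P$ and $GXY(Ky)=\Xi X(\lambda z.Yzy)$. So $GXY=GX'Y'$ gives
$X=X'$ and $Yzy=Y'zy$, and (2) follows by~$\eta$. For~(3) apply~(1) to
$A_by$, to $Hy=L(Ky)$ and to $GXYy$, which has head~$\Xi$. The equations
in~(4) are computations. If $FXY$ is vacuous then $FXY(Ky)=FXY(KI)$,
whence $Yy=YI$ and $Y=K(YI)$.
\end{proof}

\begin{definition}
An \emph{illative Kripke model for~$\I_0$} consists of a partially
ordered set of states, an extensional combinatory algebra with an
interpretation of the constants, and a relation $w\Vdash X$ between
states and elements which is upward closed in~$w$. Say that a property of
$w'$ and~$Z$ holds \emph{on~$X$ above~$w$} if it holds whenever $w'\ge w$
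and $w'\Vdash XZ$. The following conditions are required.
\begin{itemize}
\item[(M1)] If $w\Vdash LX$, and $w'\Vdash YZ$ on $X$ above~$w$, then
  $w\Vdash\Xi XY$.
\item[(M2)] If $w\Vdash\Xi XY$ and $w\Vdash XZ$, then $w\Vdash YZ$.
\item[(M3)] If $w\Vdash LX$, and $w'\Vdash H(YZ)$ on $X$ above~$w$, then
  $w\Vdash H(\Xi XY)$.
\item[(M4)] $w\Vdash LA_a$ for atomic~$a$, and $w\Vdash X$ implies
  $w\Vdash HX$.
\end{itemize}
A model for~$\I_\omega$ also satisfies (MF), and a model for~$\I_\Pi$
satisfies the stronger condition (MG).
\begin{itemize}
\item[(MF)] If $w\Vdash LX$, and $w'\Vdash LY$ on $X$ above~$w$, then
  $w\Vdash L(FXY)$.
\item[(MG)] If $w\Vdash LX$, and $w'\Vdash L(YZ)$ on $X$ above~$w$, then
  $w\Vdash L(GXY)$.
\end{itemize}
A model for~$\I^c$ is a model for~$\I$ in which every state
forces~$\mathrm{DN}$. We write $w,u\Vdash t$ if $w$ forces the value
of~$t$ under the valuation~$u$.
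\end{definition}

\begin{lemma}[{cf.~\cite[Section~3]{Cz}}]\label{lem:sound}
Let $\I$ be one of the above systems. If $\Gamma\vdash_\I t$ and
$w,u\Vdash\Gamma$ in a model for~$\I$, then $w,u\Vdash t$.
\end{lemma}

\begin{proof}
Induction on the derivation. Convertible terms have equal values, and
each rule other than Eq has a corresponding condition. For a premise with
the hypothesis~$Xx$, apply the inductive hypothesis to $w'$
and~$u[x/Z]$.
\end{proof}

Both models constructed below use the \emph{term algebra} of open untyped
terms modulo conversion. It is an extensional combinatory algebra. Under
the identity valuation each term denotes its own class, and we do not
distinguish the two.

\section{The model construction}\label{sec:model}

In this section we fix a range~$Q$ and one of the logics $\PRED_Q$,
$\PRED_Q^c$, and build an illative Kripke model from its derivability
relation. Typed terms, nonlogical constants and the symbol~$\vdash$ refer
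to this logic.

\subsection{Definitions}

An illative system has more types than the logic. If $P$ is a proposition
then $KP$ is a type, and it contains every term as soon as $P$ holds. We
give such types the shape~$\omega$ and read their elements as carrying no
information.

\begin{definition}\label{def:shapes}
Consider the expressions $\pi::=a\mid\pi\to\pi\mid\omega\to\pi$. The
\emph{erasure} of such an expression is the type defined by
\[
|a|=a,\qquad |\pi\to\pi'|=|\pi|\to|\pi'|,\qquad |\omega\to\pi|=|\pi|.
\]
A \emph{proper shape} is an expression with erasure in~$Q^*$. A
\emph{shape} is a proper shape or~$\omega$. A shape is \emph{small} if it
is~$\omega$ or has erasure in~$Q$. Thus $\sigma\to\tau$ is a shape iff
$\sigma$ is small and $\tau$ is proper. If $Q=\Tc$ then all shapes are
small.

We assign to each typed variable a proper shape whose erasure is its
type, so that each proper shape receives infinitely many variables. A
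variable is \emph{plain} if its shape is its type. Any finitely many
given variables may be made plain. The untyped terms use these variables
and infinitely many others, which have shape~$\omega$ and never occur in
typed terms. The shape of a nonlogical constant is its type. An
\emph{atom} is a nonlogical constant or a variable of proper shape.
\end{definition}

To treat $\omega$ uniformly we use a dummy symbol~$*$, unaffected by
substitution. If $q$ is a \emph{typed} term and $x$ has shape~$\omega$,
then $\lambda x.q$, $q\,{*}$ and $q[x/{*}]$ all stand for~$q$. The
equation $(\lambda x.q)r=q[x/r]$ then holds for variables of every small
shape.

\begin{definition}\label{def:read}
We define simultaneously relations $t\rd_\sigma q$ and $X\sim\sigma$.
Here $t,X$ are untyped terms, $\sigma$ is a shape, and $q$ is a typed
term of type~$|\sigma|$, or $*$ if $\sigma=\omega$. Untyped and typed
terms are both taken up to conversion, which does not count towards the
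height of a derivation. The rules are
\begin{gather*}
\rul{(\omega)}{}{t\rd_\omega *}
\qquad
\rul{(\lambda)}{tx\rd_\tau q}{t\rd_{\sigma\to\tau}\lambda x.q}
\qquad
\rul{(h)}{t_1\rd_{\sigma_1}q_1\quad\dots\quad t_k\rd_{\sigma_k}q_k}
 {ht_1\dots t_k\rd_a hq_1\dots q_k}
\\[1ex]
\rul{(\forall)}{X\sim\sigma\quad Y\rd_{\sigma\to o}q}{\Xi XY\rd_o\forall y.\,qy}
\qquad
\rul{(\supset)}{P\rd_o\varphi\quad Y\rd_{\omega\to o}\psi}
 {\Xi(KP)Y\rd_o\varphi\supset\psi}
\\[1ex]
\rul{(A)}{t\rd_b q}{A_bt\rd_o\top}
\qquad
\rul{(L)}{X\sim\sigma}{LX\rd_o\top}
\\[1ex]
\rul{(a)}{}{A_a\sim a}
\qquad
\rul{(K)}{P\rd_o\varphi}{KP\sim\omega}
\qquad
\rul{(G)}{X\sim\sigma\quad Yx\sim\tau}{GXY\sim\sigma\to\tau}
\end{gather*}
In all rules $\sigma$ is small and $\tau$ is proper. In $(\forall)$ the
shape~$\sigma$ is also proper, and $y\notin FV(q)$. In $(h)$ the
head~$h$ is an atom of shape $\sigma_1\to\dots\to\sigma_k\to a$. In
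$(\lambda)$ and~$(G)$ the eigenvariable~$x$ has shape~$\sigma$ and is not
free in $t$ or~$Y$, respectively.

If $t\rd_\sigma q$, we say that $t$ is \emph{readable at~$\sigma$} and
that $q$ is a \emph{reading} of~$t$.
\end{definition}

The rules are invariant under shape-preserving permutations of variables.
Hence an eigenvariable may be replaced by any sufficiently fresh variable
of its shape without changing the height of a derivation. We do this
without further mention.

\begin{example}
For every $\tau\in Q$ the term~$I$ is read at $\tau\to\tau$ as the
identity of that type. If $g$ has shape $\omega\to o$, then $gt\rd_o g$
for every~$t$, so readable terms need not have normal forms. Typing
assertions $A_bt$ and~$LX$ are read as~$\top$ when they are correct, and
otherwise have no reading.
\end{example}

\begin{definition}\label{def:model}
The structure~$\M$ is based on the term algebra. Its states are all
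sets~$\Delta$ of formulas with finitely many free variables, consistent
or not, ordered by inclusion. We put
\[
\Delta\Vdash t\quad\text{iff}\quad
t\rd_o\varphi\text{ and }\Delta\vdash\varphi\text{ for some }\varphi.
\]
\end{definition}

\subsection{Correctness proof}

We first show that readings are unique.

\begin{lemma}\label{lem:inj}
If $X\sim\sigma$ with $\sigma$ proper, then $Xs=Xt$ implies $s=t$. In
particular, $X$ is not vacuous.
\end{lemma}

\begin{proof}
Induction on~$\sigma$. For $X=A_b$ and $X=H$ use Lemma~\ref{lem:conv}.
Otherwise $\sigma=\sigma_1\to\sigma_2$ and $X=GX_1Y$ with
$Yx\sim\sigma_2$ for a fresh~$x$. From
$\Xi X_1(\lambda x.Yx(sx))=\Xi X_1(\lambda x.Yx(tx))$ we get
$Yx(sx)=Yx(tx)$. The inductive hypothesis gives $sx=tx$, so $s=t$.
\end{proof}

\begin{lemma}\label{lem:unique}
If $X\sim\sigma$ and $X\sim\sigma'$, then $\sigma=\sigma'$. If
$t\rd_\sigma q$ and $t\rd_\sigma q'$, then $q=q'$.
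\end{lemma}

\begin{proof}
Each claim is proved by induction on the height of the first derivation.

By Lemmas \ref{lem:conv} and~\ref{lem:inj}, two derivations for~$X$ end
with the same one of the rules $(a)$, $(K)$, $(G)$, and with convertible
components. Only $(G)$ needs attention. The two domain shapes agree by
the inductive hypothesis. We may therefore use the same eigenvariable in
both derivations, and then the codomain shapes agree too.

The second claim is trivial for $\sigma=\omega$. If $\sigma$ is an arrow,
both derivations end with~$(\lambda)$; choose a common eigenvariable and
use the inductive hypothesis. If $\sigma$ is atomic, the head of~$t$
determines the last rule, except that $(\forall)$ and~$(\supset)$ share
the head~$\Xi$. These two exclude each other by Lemma~\ref{lem:inj}. The
untyped terms in corresponding premises are convertible by
Lemma~\ref{lem:conv}, and their shapes agree, in the case of $(\forall)$
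by the first claim. So the inductive hypothesis applies to the premises.
\end{proof}

The next lemma is the central one. It allows us to pass from a variable
of a given shape to any term readable at that shape.

\begin{lemma}\label{lem:subst}
Let $s\rd_\sigma r$ and let $x$ have shape~$\sigma$.
\begin{enumerate}
\item If $t\rd_\tau q$, then $t[x/s]\rd_\tau q[x/r]$.
\item If $X\sim\tau$, then $X[x/s]\sim\tau$.
\item If $t\rd_{\sigma\to\tau}q$, then $ts\rd_\tau qr$.
\end{enumerate}
\end{lemma}

\begin{proof}
The main induction is on the size of~$\sigma$, for all $s,r,x$. For a
fixed~$\sigma$ we prove (1) and~(2) together by induction on the height
of the derivation for $t$ or~$X$.

Conversion is preserved by substitution. Choose the eigenvariable of the
last rule, if there is one, different from~$x$ and not free in $s$
or~$r$. Unless this rule is $(h)$ with $h\equiv x$, the substitution
turns it into another instance of the same rule, whose premises hold by
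the inner inductive hypothesis.

In the remaining case $\sigma=\sigma_1\to\dots\to\sigma_k\to a$,
$t=xt_1\dots t_k$ and $q=xq_1\dots q_k$, with $t_i\rd_{\sigma_i}q_i$. The
inner hypothesis gives $t_i[x/s]\rd_{\sigma_i}q_i[x/r]$. Each~$\sigma_i$
is smaller than~$\sigma$. Starting from $s\rd_\sigma r$ and applying
part~(3) of the main hypothesis $k$ times, we obtain
\[
s\,t_1[x/s]\dots t_k[x/s]\;\rd_a\;r\,q_1[x/r]\dots q_k[x/r],
\]
as required.

Finally we prove~(3) for~$\sigma$. The derivation ends with~$(\lambda)$,
so $ty\rd_\tau q_0$ and $q=\lambda y.q_0$ for a fresh~$y$ of
shape~$\sigma$. By~(1) we have $ts\rd_\tau q_0[y/r]=qr$.
\end{proof}

\begin{lemma}\label{lem:generic}
\begin{enumerate}
\item A variable or nonlogical constant~$h$ of shape~$\sigma$ is readable
  at~$\sigma$. If $\sigma$ is a type, then $h\rd_\sigma h$.
\item Let $\sigma\to\tau$ be a shape and let $x\notin FV(t)$ have
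  shape~$\sigma$. Then $t$ is readable at $\sigma\to\tau$ iff $tx$ is
  readable at~$\tau$.
\item Let $X\sim\sigma$ with $\sigma$ small, and let $x\notin FV(Y)$ have
  shape~$\sigma$. Then $\Xi XY$ is readable at~$o$ iff $Yx$ is. If
  $Yx\rd_o\psi$, then $\Xi XY\rd_o\forall x.\psi$ when $\sigma$ is
  proper, and $\Xi XY\rd_o\varphi\supset\psi$ when $X=KP$ with
  $P\rd_o\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Induction on~$\sigma$, the case of~$\omega$ being trivial. Let
$\sigma=\sigma_1\to\dots\to\sigma_k\to a$ and take fresh variables~$x_i$
of shapes~$\sigma_i$. They have readings~$r_i$, so $(h)$ and~$(\lambda)$
give $h\rd_\sigma\lambda\vec x.h\vec r$. If $\sigma$ is a type, we may
take $r_i\equiv x_i$ and apply~$\eta$.

(2) One direction is $(\lambda)$. The other follows from~(1) and
Lemma~\ref{lem:subst}(3).

(3) If $Yx\rd_o\psi$, apply $(\lambda)$ and then $(\forall)$
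or~$(\supset)$. Conversely, a derivation of a reading of $\Xi XY$ ends
with one of these two rules. In either case $X\sim\sigma'$ and $Y$ is
readable at $\sigma'\to o$, for some~$\sigma'$. By
Lemma~\ref{lem:unique} we have $\sigma'=\sigma$, and (2) applies.
\end{proof}

\begin{lemma}\label{lem:types}
Let $X\sim\sigma$ with $\sigma$ proper. Then $Xt$ is readable at~$o$ iff
$t$ is readable at~$\sigma$. Moreover, $Xt\rd_o\chi$ implies
$\vdash\chi$.
\end{lemma}

\begin{proof}
Induction on~$\sigma$. A reading of $A_bt$ can only come from~$(A)$. A
reading of $Ht=L(Kt)$ can only come from~$(L)$, and by
Lemma~\ref{lem:inj} the premise of that rule can only come from~$(K)$.
This proves the atomic cases, in which the reading is~$\top$.

Let $\sigma=\sigma_1\to\sigma_2$ and $X=GX_1Y$, where $X_1\sim\sigma_1$
and $Yx\sim\sigma_2$ for a fresh~$x$. Then
$Xt=\Xi X_1(\lambda x.Yx(tx))$. By Lemma~\ref{lem:generic}(3) this term
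is readable at~$o$ iff $Yx(tx)$ is. By the inductive hypothesis this
happens iff $tx$ is readable at~$\sigma_2$, that is, iff $t$ is readable
at~$\sigma$. In that case the reading~$\psi$ of $Yx(tx)$ is a theorem.
The reading of~$Xt$ is $\forall x.\psi$ or has the form
$\varphi\supset\psi$, so it is a theorem as well.
\end{proof}

\begin{theorem}\label{thm:model}
The structure~$\M$ is an illative Kripke model for~$\I_0$. If $Q=\Tc$, it
is a model for~$\I_\Pi$, and hence for~$\I_\omega$.
\end{theorem}

\begin{proof}
Forcing respects conversion and is upward closed. By
Lemma~\ref{lem:unique} and the rule conv, it may be tested on any one
reading. By rule~$(L)$ and Lemma~\ref{lem:types},
\[
\Delta\Vdash LX\ \text{ iff }\ X\sim\sigma\text{ for a small }\sigma,
\qquad\quad
\Delta\Vdash Ht\ \text{ iff }\ t\text{ is readable at }o.
\]
This gives (M4).

For (M2), let $\Delta\Vdash\Xi XY$ and $\Delta\Vdash XZ$. Suppose that
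$\Xi XY$ is read by~$(\forall)$. Then $X\sim\sigma$ with $\sigma$ proper,
$Y\rd_{\sigma\to o}q$ and $\Delta\vdash\forall y.qy$.
Lemma~\ref{lem:types} gives $Z\rd_\sigma r$ for some~$r$. So $YZ\rd_o qr$
by Lemma~\ref{lem:subst}, and $\Delta\vdash qr$. Suppose instead that
$\Xi XY$ is read by~$(\supset)$. Then $X=KP$, $P\rd_o\varphi$,
$Y\rd_{\omega\to o}\psi$ and $\Delta\vdash\varphi\supset\psi$. Since
$XZ=P$, we have $\Delta\vdash\varphi$ and so $\Delta\vdash\psi$. Also
$YZ\rd_o\psi$ by Lemma~\ref{lem:subst}. In both cases $\Delta\Vdash YZ$.

The remaining conditions all assume $\Delta\Vdash LX$. Let
$X\sim\sigma$, and take $x$ of shape~$\sigma$ not free in $\Delta,X,Y$.
If $\sigma$ is proper, put $\Delta'=\Delta$. Otherwise $X=KP$ with
$P\rd_o\varphi$, and we put $\Delta'=\Delta\cup\{\varphi\}$. In both
cases $\Delta'\Vdash Xx$, in the first by Lemmas \ref{lem:generic}(1)
and~\ref{lem:types}. We apply the hypothesis of each condition to
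$\Delta'$ and~$x$.

For (M1) we obtain $Yx\rd_o\psi$ with $\Delta'\vdash\psi$. According to
the case, $\Delta\vdash\forall x.\psi$ or
$\Delta\vdash\varphi\supset\psi$. Hence $\Delta\Vdash\Xi XY$ by
Lemma~\ref{lem:generic}(3). For (M3) we obtain that $Yx$ is readable
at~$o$, and by the same lemma so is $\Xi XY$.

For (MG), with $Q=\Tc$, we obtain $Yx\sim\tau$ for some~$\tau$. If $\tau$
is proper then $GXY\sim\sigma\to\tau$. Otherwise $Yx=KP'$ with $P'$
readable at~$o$. Then $Y=\lambda x.KP'$, so
$GXY=K(\Xi X(\lambda x.P'))$. By Lemma~\ref{lem:generic}(3) and
rule~$(K)$ we get $GXY\sim\omega$. As all shapes are small,
$\Delta\Vdash L(GXY)$.
\end{proof}

\section{The embedding}

In this section we extend the translation of~\cite{BBD,Cz} to all typed
terms and prove it sound and complete. The range~$Q$ is still fixed.

\begin{definition}
The translation leaves variables and constants unchanged, and satisfies
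\[
\tr{qr}\equiv\tr q\tr r,\quad
\tr{\lambda x.q}\equiv\lambda x.\tr q,\quad
\tr{\varphi\supset\psi}\equiv\tr\varphi\supset\tr\psi,\quad
\tr{\forall x.\varphi}\equiv\Xi A_\tau(\lambda x.\tr\varphi),
\]
where $\tau$ is the type of~$x$. For a finite set~$W$ of typed variables,
the context~$\Gamma_W$ consists of
\begin{itemize}
\item $A_\tau h$, for each $h$ of type~$\tau$ which is a nonlogical
  constant or belongs to~$W$;
\item $LA_\tau$, for each $\tau\in Q$.
\end{itemize}
We write $\Gamma(\Delta)$ for~$\Gamma_W$, where $W$ consists of
$FV(\Delta)$ and one further variable of each base type.
\end{definition}

The translation commutes with substitution and preserves conversion.
Also $\tr\bot\equiv\bot$ and
$\tr{\forall p.\neg\neg p\supset p}\equiv\mathrm{DN}$.

\begin{lemma}\label{lem:typing}
If $q$ has type~$\tau$ and $FV(q)\subseteq W$, then
$\Gamma_W\vdash_{\I_0}A_\tau\tr q$.
\end{lemma}

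\begin{proof}
Induction on~$q$. For an application use~$\Xi_e$. For an abstraction
use~$\Xi_i$, and for a quantifier~$\Xi_H$; the bound variable has a type
$\sigma\in Q$, so the premise~$LA_\sigma$ is in~$\Gamma_W$. For
$\varphi\supset\psi$ use~$\Xi_H$ and the equation
$L(K\tr\varphi)=H\tr\varphi$.
\end{proof}

\begin{lemma}\label{lem:embsound}
If $\Delta\vdash_{\PRED_Q}\varphi$, then
$\tr\Delta,\Gamma(\Delta,\varphi)\vdash_{\I_0}\tr\varphi$. The same holds
for $\PRED_Q^c$ and~$\I_0^c$.
\end{lemma}

\begin{proof}
Call a finite set~$W$ \emph{adequate} for a sequent if it contains the
free variables of the sequent and a variable of each base type. If
$\tr\Delta,\Gamma_W\vdash\tr\varphi$ holds for one adequate~$W$, it holds
for any other adequate~$W'$. Indeed, the type~$\tau$ of a variable
$x\in W\setminus W'$ has an inhabitant~$q$ of the form
$\lambda\vec z.\top$, or $\lambda\vec z.y$ with $y\in W'$. Substitute
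$\tr q$ for~$x$, and remove the hypothesis $A_\tau\tr q$ by
Lemma~\ref{lem:typing} and cut.

We now argue by induction on the derivation, choosing adequate sets
freely. The rule conv becomes~Eq. The rules $\supset_e$ and~$\forall_e$
become~$\Xi_e$, with Lemma~\ref{lem:typing} typing the substituted term.
The rule $\supset_i$ becomes~$\Xi_i$, with the premise $H\tr\varphi$
supplied by the same lemma. For~$\forall_i$ choose $W$ adequate for the
conclusion and not containing the eigenvariable~$x$, use $W\cup\{x\}$ for
the premise, and apply~$\Xi_i$. The classical axioms follow
from~$\mathrm{DN}$ by $\Xi_e$ and Lemma~\ref{lem:typing}.
\end{proof}

\begin{lemma}\label{lem:mirror}
For $\tau\in Q^*$ we have $A_\tau\sim\tau$. If $q$ has type~$\tau$ and
its free variables are plain, then $\tr q\rd_\tau q$.
\end{lemma}

\begin{proof}
The first claim follows by induction from
$A_{\sigma\to\tau}=GA_\sigma(KA_\tau)$. For the second, rename the bound
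variables of~$q$ to plain ones and use induction on~$q$. Atoms are
covered by Lemma~\ref{lem:generic}(1), applications by
Lemma~\ref{lem:subst}(3), abstractions by rule~$(\lambda)$, and both
logical operations by Lemma~\ref{lem:generic}(3).
\end{proof}

\begin{theorem}\label{thm:main}
The embedding is sound and complete.
\begin{enumerate}
\item For every range~$Q$ and all $\Delta,\varphi$ in the language
  of~$\PRED_Q$,
  \[
  \Delta\vdash_{\PRED_Q}\varphi\quad\text{iff}\quad
  \tr\Delta,\Gamma(\Delta,\varphi)\vdash_{\I_0}\tr\varphi.
  \]
  In particular, full second-order predicate logic embeds faithfully
  into~$\I_0$.
\item If $Q=\Tc$ and $\I$ is $\I_\omega$ or~$\I_\Pi$, then
  \[
  \Delta\vdash_{\PRED\omega}\varphi\quad\text{iff}\quad
  \tr\Delta,\Gamma(\Delta,\varphi)\vdash_{\I}\tr\varphi.
  \]
  Here the hypotheses~$LA_\tau$ may be omitted from the context.
\item Both statements hold with the classical systems on both sides.
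\end{enumerate}
\end{theorem}

\begin{proof}
Soundness is Lemma~\ref{lem:embsound}. In~$\I_\omega$ every~$LA_\tau$ is
derivable by~$F_L$, so these hypotheses may be cut.

For completeness, let $\Gamma(\Delta,\varphi)=\Gamma_W$. Construct~$\M$
for the logic in question, making the variables in~$W$ plain. By
Theorem~\ref{thm:model} it is a model for the illative system in
question. In the classical case this uses also Lemma~\ref{lem:mirror},
which reads $\mathrm{DN}$ as the theorem
$\forall p.\neg\neg p\supset p$.

The state~$\Delta$ forces $\tr\Delta$ by Lemma~\ref{lem:mirror}. It
forces $LA_\tau$ for $\tau\in Q$, because $A_\tau\sim\tau$ and $\tau$ is
small. It forces each $A_\tau h\in\Gamma_W$ by Lemmas
\ref{lem:generic}(1) and~\ref{lem:types}. So if the illative judgement is
derivable, Lemma~\ref{lem:sound} with the identity valuation gives
$\Delta\Vdash\tr\varphi$. Thus $\Delta$ proves a reading
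of~$\tr\varphi$. By Lemmas \ref{lem:mirror} and~\ref{lem:unique} this
reading is convertible to~$\varphi$, and hence $\Delta\vdash\varphi$. The
claim about second-order logic is the case $Q=Q_2$, by
Remark~\ref{rem:ranges}.
\end{proof}

\begin{corollary}\label{cor:cons}
If $\Delta$ is consistent in~$\PRED\omega^c$, then
$\tr\Delta,\Gamma(\Delta)\nvdash_{\I_\Pi^c}\bot$. In particular,
$\Xi HI$ is derivable neither in $\I_\Pi^c$ nor in~$\I_\omega^c$.
\end{corollary}

\begin{proof}
Take $\varphi\equiv\bot$. The empty set is consistent, since it has a
model with finite domains.
\end{proof}

\begin{corollary}
The systems $\I_\omega$ and~$\I_\Pi$ are conservative over
intuitionistic first-order logic with $\supset$ and~$\forall$.
\end{corollary}

\begin{proof}
It remains to recall why $\PRED\omega$ is conservative over this logic.
Let $D_b$ be the set of first-order terms of type~$b$, let $D_o$ be the
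complete Heyting algebra of upward closed families of finite first-order
contexts, and take full function spaces. This structure is sound for
$\PRED\omega$. Interpret function symbols syntactically, and interpret
predicate symbols so that an atomic formula denotes the family of
contexts which prove it in first-order logic. By induction the same
description holds for every first-order formula, and conservativity
follows.
\end{proof}

\section{Two-valued models}\label{sec:two}

In this section $Q=\Tc$. A \emph{two-valued model} is a one-state model
for~$\I_\omega$ in which $\bot$ is not forced. Its forced elements are
called \emph{true}. We write $\Gamma\models t$ if, in every two-valued
model, $t$ is true under each valuation which makes $\Gamma$ true.

In such a model, if $HP$ is true and $P$ is not, then $\neg P$ is true
by~(M1). Consequently $\mathrm{DN}$ is true, and the following rules are
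valid for an arbitrary term~$t$:
\[
\rul{\bot_e:}{\Gamma\vdash\bot}{\Gamma\vdash t}
\qquad\qquad
\rul{\mathrm{Cases}:}{\Gamma\vdash HP\quad\Gamma,P\vdash t\quad\Gamma,\neg P\vdash t}{\Gamma\vdash t}
\]
With these rules typing comes to depend on truth. We show that this
destroys completeness, and that extensionality restores it.

\subsection{A counterexample}

\begin{theorem}\label{thm:counter}
Let $R$ be a constant of type $o\to o\to o$, and let
\[
\Delta=\{\forall p.\,Rpp,\ \ \forall p.\,\neg Rp(\bot\supset p)\}.
\]
Then $\Delta$ is consistent in~$\PRED\omega^c$, but $\bot$ is derivable
from~$\tr\Delta$ in $\I_0$ extended by~$\bot_e$.
\end{theorem}

\begin{proof}
Take an untyped fixed point $U=(\bot\supset U)$. The term $H\bot$ is
derivable, and $\bot\vdash U$ by~$\bot_e$. Hence $\Xi_i$ gives
$\vdash\bot\supset U$, that is, $\vdash U$. By~$H_i$ we have $\vdash HU$,
so both hypotheses may be instantiated with~$U$. This yields $RUU$ and
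$\neg RU(\bot\supset U)=\neg RUU$, and therefore~$\bot$.

For consistency, interpret $o$ by $\{0,1\}^2$, base types by singletons,
and function types by full function spaces. Let the first coordinate of
an implication or a quantified formula be computed classically from
first coordinates. Let the second coordinate of $\varphi\supset\psi$ be
the opposite of that of~$\psi$, and that of a quantified formula be~$0$.
Call a formula true if its first coordinate is~$1$. All axioms and rules
of $\PRED\omega^c$ are sound. Let $R$ return $(1,0)$ on equal arguments
and $(0,0)$ otherwise. Since $p$ and $\bot\supset p$ always differ in the
second coordinate, $\Delta$ is true.
\end{proof}

By Corollary~\ref{cor:cons}, the set~$\tr\Delta$ is thus consistent
in~$\I_\omega^c$, although it has no two-valued model.

\subsection{Definitions}

Fix a saturated Henkin model~$\N$ and a valuation in it. We use shapes as
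in Definition~\ref{def:shapes}. Put $D_\sigma=D_{|\sigma|}$ for
proper~$\sigma$, and $D_\omega=\{*\}$. We write $d\cdot e$ for
application, with $d\cdot{*}=d$. An element of $D_{\sigma\to\tau}$ is
then always determined by its applications to the elements
of~$D_\sigma$. Valuations send variables of shape~$\omega$ to~$*$, and
nonlogical constants to their interpretations.

By adding variables we extend the given valuation to a valuation~$u_0$
such that, for every shape~$\sigma$, each $e\in D_\sigma$ is the value of
infinitely many variables of shape~$\sigma$.

Let $\varepsilon$ be a new symbol, standing for the empty type. For a
shape~$\sigma$, let $\sigma\Rightarrow\tau$ be $\sigma\to\tau$ if $\tau$
is proper, and $\tau$ if $\tau\in\{\omega,\varepsilon\}$.

\begin{definition}\label{def:eval}
By recursion on $n\in\mathbb N$ we define partial functions
$V^n_\sigma(t,u)$, with values in~$D_\sigma$, and $S^n(X,u)$, whose
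values are shapes or~$\varepsilon$. Here $t,X$ are untyped terms, taken
up to conversion, and $u$ is a valuation in~$\N$. Nothing is defined at
stage~$0$. At stage $n+1$ a value is defined only by the clauses below,
and only if the stage~$n$ values it uses are defined.
\begin{itemize}
\item[(V1)] $V^{n+1}_\omega(t,u)=*$.
\item[(V2)] $V^{n+1}_{\sigma\to\tau}(t,u)=d$ if $d\in D_{\sigma\to\tau}$
  and $V^n_\tau(tx,u[x/e])=d\cdot e$ for all $e\in D_\sigma$. Here
  $x\notin FV(t)$ has shape~$\sigma$.
\item[(V3)] $V^{n+1}_a(ht_1\dots t_k,u)=
  u(h)\cdot V^n_{\sigma_1}(t_1,u)\cdots V^n_{\sigma_k}(t_k,u)$ for an
  atom~$h$ of shape $\sigma_1\to\dots\to\sigma_k\to a$.
\item[(V4)] $V^{n+1}_o(\Xi XY,u)$ is $1$ if $S^n(X,u)=\varepsilon$, and
  is $\min_{e\in D_\sigma}V^n_{\sigma\to o}(Y,u)\cdot e$ if
  $S^n(X,u)=\sigma\ne\varepsilon$.
\item[(V5)] $V^{n+1}_o(A_bt,u)=1$ if $V^n_b(t,u)$ is defined, and
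  $V^{n+1}_o(LX,u)=1$ if $S^n(X,u)$ is defined.
\item[(S1)] $S^{n+1}(A_a,u)=a$.
\item[(S2)] $S^{n+1}(KP,u)$ is $\omega$ if $V^n_o(P,u)=1$, and
  is~$\varepsilon$ if $V^n_o(P,u)=0$.
\item[(S3)] For $Y$ not vacuous, $S^{n+1}(FXY,u)$ is $\omega$ if
  $S^n(X,u)=\varepsilon$, and is $\sigma\Rightarrow S^n(Y,u)$ if
  $S^n(X,u)=\sigma\ne\varepsilon$.
\end{itemize}
\end{definition}

\subsection{Correctness proof}

We write $\simeq$ to say that two expressions are both undefined, or both
defined and equal.

\begin{lemma}\label{lem:welldef}
The functions $V^n_\sigma$ and~$S^n$ are well defined, and each stage
extends the preceding one. If $\rho$ is a shape-preserving permutation of
variables and $v(\rho x)=u(x)$ for all $x\in FV(t)$, then
$V^n_\sigma(\rho t,v)\simeq V^n_\sigma(t,u)$ and
$S^n(\rho t,v)\simeq S^n(t,u)$.
\end{lemma}

\begin{proof}
Induction on~$n$. By Lemma~\ref{lem:conv}, for each function at most one
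clause applies to a given term, and the components of the term are
determined up to conversion. The renaming property at stage~$n$ shows
that (V2) does not depend on the choice of~$x$. So stage $n+1$ is well
defined.

The components may be chosen with free variables among those of~$t$.
Indeed, a head variable is free in~$t$ by the Church--Rosser theorem, and
we may substitute~$I$ for all variables not free in~$t$. The renaming
property at stage $n+1$ now follows clause by clause. Finally, each
clause is monotone in the functions of the preceding stage.
\end{proof}

In particular, values depend only on the restriction of~$u$ to the free
variables. Let $V_\sigma$ and~$S$ be the unions of the finite stages.
Every clause other than (V2) uses finitely many earlier values, so it
holds for $V$ and~$S$ with the superscripts removed. The next two lemmas
deal with~(V2). They show that no untyped term defines a function missing
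from~$\N$, which is the point where~\cite{Cz} needs a full model.

\begin{lemma}\label{lem:definable}
Let $n\in\mathbb N$.
\begin{enumerate}
\item For all $t$ and~$\sigma$ there are a formula~$\theta$ and a typed
  term~$q$ (or~$*$) such that, for every~$u$, the value
  $V^n_\sigma(t,u)$ is defined iff $u\models\theta$, and then it
  equals~$\val q^u$.
\item The function~$S^n$ takes finitely many values. For each~$X$ and
  each value~$\sigma$, the set $\{u\mid S^n(X,u)=\sigma\}$ is defined by
  a formula.
\end{enumerate}
\end{lemma}

\begin{proof}
Induction on~$n$. At stage~$0$, or if the term has none of the forms in
the clauses, use the formula~$\bot$. Neither the relevant clause nor the
components depend on~$u$. Clause (V1) is trivial.

For (V2), let $\theta,q$ correspond to~$tx$, and take $\forall x.\theta$
and $\lambda x.q$. If $x$ has shape~$\omega$, take $\theta$ and~$q$. When
this formula holds, $\val{\lambda x.q}^u$ is the element~$d$ required by
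the clause. For (V3), let $\theta_i,q_i$ correspond to~$t_i$, and take
$\bigwedge_i\theta_i$ and $hq_1\dots q_k$.

Each remaining clause has finitely many possible values, since $\B$ and
the set of values of~$S^n$ are finite. The set of valuations giving a
particular value is a finite Boolean combination of sets definable by the
inductive hypothesis and sets defined by formulas $q$ or $\forall x.qx$,
where $q$ is supplied by the inductive hypothesis. This proves~(2). For
(V4) and (V5), let $\chi_i$ define the set where the value is~$i$, and
take $\theta\equiv\chi_0\vee\chi_1$ and $q\equiv\chi_1$.
\end{proof}

\begin{lemma}\label{lem:sat}
Let $x\notin FV(t)$ have shape~$\sigma$. Then $V_{\sigma\to\tau}(t,u)$ is
defined iff $V_\tau(tx,u[x/e])$ is defined for all $e\in D_\sigma$. In
that case $V_{\sigma\to\tau}(t,u)\cdot e=V_\tau(tx,u[x/e])$.
\end{lemma}

\begin{proof}
Only the implication from right to left needs proof. Let $\theta_n,q_n$
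be given by Lemma~\ref{lem:definable} for $tx$ and~$\tau$ at stage~$n$.
For each~$e$ there is~$n$ with $u[x/e]\models\theta_n$. By saturation and
monotonicity of the stages, a single~$n$ works for all~$e$; for
$\sigma=\omega$ this is trivial. Then (V2) applies at stage $n+1$ with
$d=\val{\lambda x.q_n}^u$.
\end{proof}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $V_\sigma(h,u)=u(h)$ for every variable or nonlogical constant~$h$
  of shape~$\sigma$.
\item Let $Y$ be arbitrary. If $S(X,u)=\varepsilon$, then
  $S(FXY,u)=\omega$. If $S(X,u)=\sigma\ne\varepsilon$ and $S(Y,u)=\tau$,
  then $S(FXY,u)=\sigma\Rightarrow\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Induction on~$\sigma$. For proper~$\sigma$, the inductive hypothesis
and (V3) give $V_a(h\vec x,u[\vec x/\vec e\,])=u(h)\cdot\vec e$ for
fresh~$\vec x$. Apply Lemma~\ref{lem:sat} once for each variable.

(2) If $Y$ is not vacuous, this is (S3). Let $Y=KP$, so that
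$FXY=K(\Xi X(KP))$. In the first case $V_o(\Xi X(KP),u)=1$. In the second
case $V_o(P,u)$ is defined, and Lemma~\ref{lem:sat} and (V4) give
$V_o(\Xi X(KP),u)=V_o(P,u)$. Both claims follow by~(S2).
\end{proof}

\begin{lemma}\label{lem:subst2}
Let $V_\sigma(s,u)=e$ and let $x$ have shape~$\sigma$.
\begin{enumerate}
\item If $V^n_\tau(t,u[x/e])=d$, then $V_\tau(t[x/s],u)=d$.
\item If $S^n(X,u[x/e])=\tau$, then $S(X[x/s],u)=\tau$.
\item If $V_{\sigma\to\tau}(t,u)=d$, then $V_\tau(ts,u)=d\cdot e$.
\end{enumerate}
\end{lemma}

\begin{proof}
The main induction is on the size of~$\sigma$. For fixed~$\sigma$ we
prove (1) and~(2) by induction on~$n$, for all valuations at once.

In case (V2), let $\tau=\tau_1\to\tau_2$, and take $y\not\equiv x$ of
shape~$\tau_1$ not free in $s$ or~$t$. For each $e'\in D_{\tau_1}$ we
have $V_\sigma(s,u[y/e'])=e$. So the inner hypothesis gives
$V_{\tau_2}(t[x/s]\,y,u[y/e'])=d\cdot e'$, and Lemma~\ref{lem:sat}
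applies.

In case (V3) with head~$x$, we have
$\sigma=\sigma_1\to\dots\to\sigma_k\to a$, $t=xt_1\dots t_k$ and
$d=e\cdot e_1\cdots e_k$, where $V_{\sigma_i}(t_i[x/s],u)=e_i$ by the
inner hypothesis. Starting from $V_\sigma(s,u)=e$, apply part~(3) of the
main hypothesis for $\sigma_1,\dots,\sigma_k$ in turn.

In case (S3) the term $Y[x/s]$ may be vacuous, so we use the inner
hypothesis together with Lemma~\ref{lem:basic}(2). In all other cases the
inner hypothesis lets us apply the same clause again.

For~(3) take $x\notin FV(t)$. Then $V_\tau(tx,u[x/e])=d\cdot e$, and (1)
applies.
\end{proof}

\begin{lemma}\label{lem:types2}
Let $S(X,u)=\sigma$. Then $V_o(Xt,u)=1$ iff $\sigma\ne\varepsilon$ and
$V_\sigma(t,u)$ is defined.
\end{lemma}

\begin{proof}
Induction on the stage at which $S(X,u)$ is defined, for all $t$ and~$u$.
Case (S1) follows from (V5) and~(S2). Case (S2) follows from $KPt=P$.

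In case (S3) we have $X=FX_1Y$ and $Xt=\Xi X_1(\lambda x.Y(tx))$. If
$S(X_1,u)=\varepsilon$, then $\sigma=\omega$ and both sides hold.
Otherwise $\sigma=\sigma_1\Rightarrow\sigma_2$, where
$\sigma_1=S(X_1,u)$ and $\sigma_2=S(Y,u)$. Take $x$ fresh of
shape~$\sigma_1$. By (V4) and Lemma~\ref{lem:sat}, $V_o(Xt,u)=1$ iff
\[
V_o(Y(tx),u[x/e])=1\quad\text{for all }e\in D_{\sigma_1}.
\]
By Lemma~\ref{lem:welldef} the inductive hypothesis applies to $Y$
and~$u[x/e]$. As $D_{\sigma_1}$ is nonempty, the displayed condition
fails if $\sigma_2=\varepsilon$. It holds if $\sigma_2=\omega$. If
$\sigma_2$ is proper, it says that all $V_{\sigma_2}(tx,u[x/e])$ are
defined, and we conclude by Lemma~\ref{lem:sat}.
\end{proof}

\begin{lemma}\label{lem:mirror2}
For every type~$\tau$ we have $S(A_\tau,u)=\tau$. If $q$ has type~$\tau$
and its free variables are plain, then $V_\tau(\tr q,u)=\val q^u$.
\end{lemma}

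\begin{proof}
The first claim follows from (S1) and Lemma~\ref{lem:basic}(2). For the
second, make the bound variables plain and use induction on~$q$, for
all~$u$. Atoms are covered by Lemma~\ref{lem:basic}(1), applications by
Lemma~\ref{lem:subst2}(3), and abstractions by Lemma~\ref{lem:sat}. For
the logical operations use Lemma~\ref{lem:sat} and~(V4), together with
the first claim for~$\forall$ and with (S2) for~$\supset$.
\end{proof}

\begin{lemma}\label{lem:model2}
The term algebra, with $t$ declared true iff $V_o(t,u_0)=1$, is a
two-valued model.
\end{lemma}

\begin{proof}
We omit the argument~$u_0$. The term $LX$ is true iff $S(X)$ is defined,
and $Ht$ is true iff $V_o(t)$ is defined. This gives (M4). By
Lemma~\ref{lem:mirror2}, $\bot$ is not true.

For (M2), let $\Xi XY$ and $XZ$ be true. Then $\sigma=S(X)$ is defined.
By Lemma~\ref{lem:types2}, $\sigma\ne\varepsilon$ and $e=V_\sigma(Z)$ is
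defined. By Lemma~\ref{lem:subst2} and~(V4) we get
$V_o(YZ)=V_{\sigma\to o}(Y)\cdot e=1$.

For the other conditions let $S(X)=\sigma$. If $\sigma=\varepsilon$, then
$\Xi XY$, $H(\Xi XY)$ and $L(FXY)$ are all true. Otherwise $Xy$ is true
for every variable~$y$ of shape~$\sigma$, by Lemmas \ref{lem:basic}(1)
and~\ref{lem:types2}. So the hypothesis of (MF) makes $S(Y)$ defined, and
Lemma~\ref{lem:basic}(2) gives its conclusion.

Now fix $x\notin FV(Y)$ of shape~$\sigma$. For each $e\in D_\sigma$ there
is $y\notin FV(Y)$ of shape~$\sigma$ with $u_0(y)=e$, and
Lemma~\ref{lem:welldef} gives
\[
V_o(Yx,u_0[x/e])\simeq V_o(Yy,u_0).
\]
Under the hypothesis of (M3) all these values are defined, and under that
of (M1) they all equal~$1$. Both conclusions follow by
Lemma~\ref{lem:sat} and~(V4).
\end{proof}

\begin{theorem}\label{thm:ext}
Let $\Theta=\tr\Delta\cup\tr\Ext\cup\Gamma(\Delta,\varphi)$. The
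following are equivalent:
\begin{enumerate}
\item $\Delta,\Ext\vdash\varphi$ in $\PRED\omega^c$;
\item $\Theta\vdash\tr\varphi$ in $\I_\omega^c$;
\item $\Theta\vdash\tr\varphi$ in $\I_\omega^c$ extended by $\bot_e$ and
  $\mathrm{Cases}$;
\item $\Theta\models\tr\varphi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:embsound} shows that (1) implies~(2), and (2) trivially
implies~(3). All rules in~(3) are valid in two-valued models, so (3)
implies~(4).

Suppose that (1) fails. Take $\N$ and a valuation from
Lemma~\ref{lem:henkin}, make the free variables of~$\Theta$ plain, and
form the model of Lemma~\ref{lem:model2}. By Lemma~\ref{lem:mirror2} the
terms in $\tr\Delta\cup\tr\Ext$ are true and $\tr\varphi$ is not. The
terms in $\Gamma(\Delta,\varphi)$ are true by Lemmas \ref{lem:mirror2},
\ref{lem:basic}(1) and~\ref{lem:types2}. Hence (4) fails.
\end{proof}

\section{Remarks and open problems}

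\begin{remark}
The hypotheses~$LA_\tau$ for predicate types cannot be omitted from the
embedding of second-order logic into~$\I_0$. Let $\tau=b\to o$, and
consider the model of Section~\ref{sec:model} for the range~$Q_0$. It
forces the typing hypotheses of every ordinary second-order signature.
In this model $A_\tau\sim\tau$ and $\tau$ is not small. By Lemmas
\ref{lem:inj} and~\ref{lem:unique}, no term $\Xi A_\tau Y$ is readable
at~$o$. So without these hypotheses not even the translation of
$\forall x.\top$, with $x$ of type~$\tau$, is derivable.
\end{remark}

\begin{remark}
The system~$\I_s$ of~\cite{CzP} has untyped $\beta$-conversion, the rule
$\bot_e$ with an arbitrary conclusion, and counterparts of the other
rules used in the proof of Theorem~\ref{thm:counter}. Its primitive
falsity follows from the translation of $\forall p.p$. That proof
therefore shows that $\I_s$ is not conservative over~$\PRED\omega^c$.
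Thus the conservativity conjecture of~\cite{CzP} fails for higher-order
logic without extensionality.
\end{remark}

\begin{remark}
Theorem~\ref{thm:ext} concerns classical logic and the language
of~$\I_\omega$. We do not know whether it extends to~$G_L$, where the
shape of~$Yx$ may vary with the value of~$x$, or whether $\bot_e$ is
conservative over intuitionistic extensional logic. The systems
of~\cite{CzP,CzT} have further primitives which that theorem does not
cover. We have also not considered higher-order versions of the
propositions-as-types translations of~\cite{DBBa,DBBb}.
\end{remark}

\end{document}
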